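\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\essinf}{\mathop{\mathrm{ess\;\!inf}}}
\newcommand{\Div}{\mathop{\mathrm{div}}\nolimits}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{examp}{Example}

\begin{document}

\title[The first Dirichlet eigenvalue of star-shaped domains]
{The sharp upper bound for the first Dirichlet eigenvalue
of star-shaped domains via the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the upper bound of P\'olya--Szeg\H{o} and
Freitas--Krej\v{c}i\v{r}\'{\i}k for the first Dirichlet eigenvalue of a
star-shaped Lipschitz domain in any dimension. It consists in applying the
divergence theorem to the logarithmic gradient of the ground state on
shrunken copies of the domain and completing a square. No curvilinear
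coordinates, Minkowski functional or coarea formula are needed.

The resulting estimate for the isoperimetric constant of convex domains
is also obtained, without appeal to the Hersch--Protter inequality.
\end{abstract}
\maketitle

\section{Introduction}

Write $\lambda_1(\Omega)$ for the lowest Dirichlet eigenvalue of $-\Delta$
on a bounded domain $\Omega\subset\Real^d$, $d\geq1$. The volume, surface
area and inradius of~$\Omega$ will be denoted by $|\Omega|$,
$|\partial\Omega|$ and~$\rho_\Omega$, and $B_r$ will be the ball of
radius~$r$ centred at the origin. By the Faber--Krahn inequality, balls
minimize~$\lambda_1$ at fixed volume. Freitas and
Krej\v{c}i\v{r}\'{\i}k~\cite{FK} estimated how far above this minimum the
eigenvalue of a convex domain can lie, in the following way.

\begin{Theorem}\label{thm.iso}
If $\Omega\subset\Real^d$ is a bounded convex domain and $B$ is a ball
with $|B|=|\Omega|$, then
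\[
  \frac{|\partial\Omega|}{|\Omega|^{1-1/d}}
  \ \geq\
  \frac{|\partial B|}{|B|^{1-1/d}}\,
  \sqrt{\frac{\lambda_1(\Omega)}{\lambda_1(B)}}\,
  \frac{\pi}{2\sqrt{\lambda_1(B_1)}}\,.
\]
\end{Theorem}

They derived it from an inequality which is sharp for balls:

\begin{Theorem}\label{thm.convex}
If $\Omega\subset\Real^d$ is a bounded convex domain, then
\[
  \lambda_1(\Omega)\ \leq\
  \lambda_1(B_1)\,\frac{|\partial\Omega|}{d\,\rho_\Omega\,|\Omega|}\,.
\]
\end{Theorem}

Both statements rest on the main theorem of~\cite{FK}, a bound for
star-shaped domains (Theorem~\ref{thm.main} below) whose planar case is due
to P\'olya and Szeg\H{o}~\cite[Sec.~5.6]{PS}. The purpose of this note is to
simplify its proof.

The earlier proofs known to us transplant a function from the ball
to~$\Omega$ and compute its Rayleigh quotient. In~\cite{FK} this is done by
means of boundary charts and the metric tensor of the associated
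coordinates. Laugesen and Siudeja~\cite{LS} use a volume-preserving map,
which allows them to treat sums of eigenvalues as well. The shortest route
we know of is to compose a radial profile with the Minkowski functional
of~$\Omega$ and apply the coarea formula, as Brasco and Mazzoleni~\cite{BM}
do for convex sets. In each case one has to establish the regularity of the
transplantation, differentiate it, and change variables.

Here nothing is transplanted to~$\Omega$. We start from the positive ground
state~$u$ of~$\Omega$ itself and follow the flux of the smooth field
$-\nabla u/u$ through dilates of the boundary. The tools are old. This field
appears in the lower bounds of Hersch and Protter (see~\cite{He} and
\cite[Sec.~1.3]{Br2}). Integrating it over spheres is the Riccati technique
of oscillation theory, for which we refer to Noussair and
Swanson~\cite{NS}, and the square which we complete is that of Picone's
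identity. Our contribution is the observation that, on dilates
of~$\partial\Omega$, this technique gives the sharp bound at once and
removes the technical steps listed above.

Theorem~\ref{thm.main} is stated in Section~\ref{sec.main} and proved in
Section~\ref{sec.proof}. In Section~\ref{sec.appl} we deal with the
torsional rigidity and with Theorem~\ref{thm.iso}. The last section compares
the argument with the one based on the Minkowski functional.

\section{The upper bound for star-shaped domains}\label{sec.main}

Let $\Omega$ be a bounded domain with locally Lipschitz boundary. Its outer
unit normal~$N$ exists almost everywhere with respect to the surface
measure~$\sigma$. For $\xi\in\Omega$, the \emph{support function} is
\[
  h_\xi(x):=(x-\xi)\cdot N(x)\,,\qquad x\in\partial\Omega\,.
\]
We call $\Omega$ \emph{star-shaped} with respect to~$\xi$ if it contains the
half-open segment $[\xi,x)$ for every $x\in\partial\Omega$, and
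\emph{strictly star-shaped} with respect to~$\xi$ if moreover
$\essinf h_\xi>0$. (The definition in~\cite{FK} also asks the segments to be
transversal to the boundary, which we shall not use.) When the
set~$\omega$ of points~$\xi$ of the latter kind is non-empty, put
\[
  F(\Omega):=\inf_{\xi\in\omega}\int_{\partial\Omega}h_\xi^{-1}\,d\sigma\,.
\]

\begin{Theorem}\label{thm.main}
Let $\Omega\subset\Real^d$ be a bounded domain with locally Lipschitz
boundary. If $\Omega$ is star-shaped with respect to~$\xi$ and $h_\xi>0$
almost everywhere, then
\begin{equation}\label{bound}
  \lambda_1(\Omega)\ \leq\
  \frac{\lambda_1(B_1)}{d\,|\Omega|}
  \int_{\partial\Omega}h_\xi^{-1}\,d\sigma\,.
\end{equation}
In particular, every strictly star-shaped such domain satisfies
\[
  \lambda_1(\Omega)\ \leq\ \lambda_1(B_1)\,\frac{F(\Omega)}{d\,|\Omega|}\,.
\]
\end{Theorem}

The last inequality is \cite[Thm.~3]{FK}. It follows from~\eqref{bound} on
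taking the infimum over $\xi\in\omega$.

Theorem~\ref{thm.convex} is deduced as in~\cite{FK}. A bounded convex domain
has Lipschitz boundary and is star-shaped with respect to the centre~$\xi$
of a largest inscribed ball. The point $\xi+\rho_\Omega N(x)$ belongs
to~$\overline\Omega$, and hence to the supporting half-space
$\{y:(y-x)\cdot N(x)\leq0\}$. This says that $h_\xi(x)\geq\rho_\Omega$, so
the integral in~\eqref{bound} is at most $|\partial\Omega|/\rho_\Omega$.

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

We use two textbook facts. The divergence theorem holds on bounded Lipschitz
domains for fields that are smooth near the closure. The first Dirichlet
eigenfunction of a bounded domain is smooth in the interior and may be taken
positive there \cite[Cor.~8.11 and Thm.~8.38]{GT}; for a ball it is radial
and smooth up to the boundary.

Take $\xi=0$, write $h:=h_0$, $\lambda:=\lambda_1(\Omega)$, and assume, as
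we may, that $I:=\int_{\partial\Omega}h^{-1}d\sigma$ is finite. Every point
of~$\overline\Omega$ lies on a segment $[0,x]$ with $x\in\partial\Omega$, so
$t\overline\Omega\subset\Omega$ for $0\leq t<1$. Let $u>0$ be the first
eigenfunction of~$\Omega$. The field $X:=-\nabla u/u$ is smooth in~$\Omega$,
and
\[
  f:=\Div X=\lambda+|X|^2 .
\]
Define a smooth function on $[0,1)$ by
\[
  \Phi(t):=\int_{t\Omega}f=t^d\int_\Omega f(tx)\,dx\,.
\]
The chain rule gives
\[
  t^df(tx)=t^{d-1}\Div_x\big[X(tx)\big]\,,\qquad
  \partial_t\big[t^df(tx)\big]=t^{d-1}\Div_x\big[f(tx)\,x\big]\,,
\]
so that, by the divergence theorem on~$\Omega$,
\begin{align}
  \Phi(t)&=t^{d-1}\int_{\partial\Omega}X(tx)\cdot N(x)\,d\sigma(x)\,,
  \label{flux}\\
  \Phi'(t)&=t^{d-1}\int_{\partial\Omega}f(tx)\,h(x)\,d\sigma(x)\,.
  \label{deriv}
\end{align}
Likewise, $\int_{\partial\Omega}h\,d\sigma=\int_\Omega\Div x\,dx=d\,|\Omega|$.

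Now fix $r\in(0,1)$ and let $\psi(|x|)$ be the first eigenfunction of~$B_r$.
For $0<t<r$, with $X$ evaluated at~$tx$, we obtain from \eqref{flux}
and~\eqref{deriv}
\begin{align*}
  (\psi^2\Phi)'
  &=t^{d-1}\int_{\partial\Omega}
   \big(\lambda\psi^2h+\psi^2|X|^2h+2\psi\psi'\,X\cdot N\big)\,d\sigma\\
  &\geq t^{d-1}\big(\lambda\,d\,|\Omega|\,\psi^2-I\,\psi'^2\big)\,,
\end{align*}
because $h\,|\psi X+\psi'N/h|^2\geq0$. Since $\Phi(0)=\psi(r)=0$, the
left-hand side has integral zero over $(0,r)$. Therefore
\[
  \lambda\,d\,|\Omega|
  \ \leq\
  I\ \frac{\int_0^r\psi'^2\,t^{d-1}\,dt}{\int_0^r\psi^2\,t^{d-1}\,dt}
  \ =\ I\,\lambda_1(B_r)
  \ =\ \frac{I\,\lambda_1(B_1)}{r^2}\,,
\]
and \eqref{bound} follows as $r\to1$. \qed

\section{Applications}\label{sec.appl}

\subsection{Torsional rigidity}
Formula~\eqref{flux} holds for any smooth field~$X$ in~$\Omega$ with
divergence~$f$, and \eqref{deriv} holds for any smooth function~$f$
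in~$\Omega$. They also give the companion bound \cite[Prop.~1]{FK},
\cite[Sec.~5.5]{PS} for the torsional rigidity
$P(\Omega)=\int_\Omega|\nabla w|^2$, where $w\in H_0^1(\Omega)$ solves
$-\Delta w=1$.

\begin{Proposition}
For a bounded strictly star-shaped Lipschitz domain $\Omega\subset\Real^d$,
\[
  P(\Omega)\ \geq\ \frac{|\Omega|^2}{(d+2)\,F(\Omega)}\,.
\]
\end{Proposition}

\begin{proof}
Translate a point of~$\omega$ to the origin and define $h$ and~$I$ as
before. With $X=-\nabla w$ and $f=1$, formula~\eqref{flux} reads
$t\,|\Omega|=\int_{\partial\Omega}X(tx)\cdot N\,d\sigma$. Using
\eqref{deriv} with $|X|^2$ in place of~$f$, and then the Cauchy--Schwarz
inequality, we get
\[
  \frac{d}{dt}\int_{t\Omega}|X|^2
  =t^{d-1}\int_{\partial\Omega}|X(tx)|^2\,h\,d\sigma
  \ \geq\ \frac{t^{d+1}\,|\Omega|^2}{I}\,.
\]
Integrate over $(0,1)$ and optimize over the point of~$\omega$.
\end{proof}

As $P(B_1)=|B_1|/(d(d+2))$, the constant is the same as in~\cite{FK}.

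\subsection{The isoperimetric constant}
In~\cite{FK}, the inradius is eliminated from Theorem~\ref{thm.convex} with
the help of the Hersch--Protter inequality
$\lambda_1(\Omega)\geq\pi^2/(4\rho_\Omega^2)$. This can be replaced by the
classical elementary estimate
\begin{equation}\label{prisms}
  |\Omega|\ \leq\ \rho_\Omega\,|\partial\Omega|
  \qquad\text{for bounded convex }\Omega\,,
\end{equation}
whose usual proof we recall. Let $K\subset\overline\Omega$ be a
$d$-dimensional convex polytope. The largest ball in~$K$ centred at a given
interior point has radius at most~$\rho_\Omega$ and is tangent to a facet.
Thus $K$ is covered by the right prisms of height~$\rho_\Omega$ erected
inwards on its facets, and $|K|\leq\rho_\Omega|\partial K|$. Letting
$K\to\overline\Omega$ gives~\eqref{prisms}, since the volume and surface
area of convex bodies are continuous in the Hausdorff metric.

\begin{proof}[Proof of Theorem~\ref{thm.iso}]
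If $R$ is the radius of~$B$, then $|\Omega|=|B|=R\,|\partial B|/d$ and
$\lambda_1(B)=\lambda_1(B_1)/R^2$. By Theorem~\ref{thm.convex}
and~\eqref{prisms},
\[
  \lambda_1(\Omega)
  \ \leq\ \frac{\lambda_1(B_1)}{d}\,\frac{|\partial\Omega|^2}{|\Omega|^2}
  \ =\ d\,\lambda_1(B)\,\frac{|\partial\Omega|^2}{|\partial B|^2}\,.
\]
Since $|B|=|\Omega|$, this is the required inequality with $1/\sqrt d$ in
place of the factor $\pi/(2\sqrt{\lambda_1(B_1)})$. The former is at least
as large as the latter, because the inclusion $B_1\subset(-1,1)^d$ implies
$\lambda_1(B_1)\geq d\pi^2/4$.
\end{proof}

\begin{Remark}
We claim no novelty for the factor $1/\sqrt d$. The optimal one,
$2\sqrt{\lambda_1(B_1)}/(\pi d)$, comes from the sharp inequality
$\lambda_1(\Omega)\leq\pi^2|\partial\Omega|^2/(4|\Omega|^2)$ of P\'olya and
Jo\'o--Stach\'o for convex domains; see~\cite{Br1}.
\end{Remark}

\section{Discussion of the method and an example}\label{sec.disc}

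Let $j(x):=\inf\{t>0:x\in t\Omega\}$ be the Minkowski functional. The proof
with the trial function $\psi\circ j$ requires one to check that
\begin{enumerate}
\item $j$ is Lipschitz, so that $\psi\circ j\in H_0^1(\Omega)$;
\item $j$ is differentiable at $\sigma$-almost every boundary point,
  with $|\nabla j|=1/h$ there;
\item the two integrals in the Rayleigh quotient factorize, by the
  coarea formula.
\end{enumerate}
For convex domains this is carried out in \cite[Lem.~2.3 and Sec.~4]{BM},
where~(1) is a consequence of convexity. In the generality of~\cite{FK},
property~(1) has to be extracted from the condition $\essinf h>0$, which
concerns only almost every point of a non-smooth boundary.

The computation of Section~\ref{sec.proof} is dual to that proof: formally,
it is Picone's identity for $u$ and $\psi\circ j$, integrated over the level
sets of~$j$. However, it differentiates only smooth functions and integrates
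only over the fixed sets $\Omega$, $\partial\Omega$ and $(0,r)$, so none of
the steps (1)--(3) arises. In their place it uses the positivity and
interior smoothness of the ground state. This also explains why the uniform
positivity of~$h$ can be dropped in~\eqref{bound}, which holds even in cases
where~(1) is false.

\begin{examp}
Let $\Omega\subset\Real^2$ be given in polar coordinates by
\[
  |x|<R(\theta):=2+\operatorname{sgn}(\sin\theta)\,|\sin\theta|^{3/4}.
\]
The boundary is of class~$C^1$, since near $\theta=0$ and $\theta=\pi$ it
is the curve
$\sin\theta=\operatorname{sgn}(|x|-2)\,\big||x|-2\big|^{4/3}$. We have
$h=R^2(R^2+R'^2)^{-1/2}$ and $d\sigma=(R^2+R'^2)^{1/2}\,d\theta$ almost
everywhere. As $R'$ is unbounded, $\essinf h=0$ and $j=|x|/R(\theta)$ is
not Lipschitz. Nevertheless $h>0$ almost everywhere, and~\eqref{bound} yields
\[
  \lambda_1(\Omega)\ \leq\ \frac{\lambda_1(B_1)}{2\,|\Omega|}
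  \int_0^{2\pi}\Big(1+\frac{R'^2}{R^2}\Big)\,d\theta\,,
\]
which is finite because $R'^2=O(|\sin\theta|^{-1/2})$.
\end{examp}

\end{document}
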